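\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\QV}{\mathfrak M}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hI}{\widehat I}
\newcommand{\hW}{\widehat W}
\newcommand{\hv}{\widehat v}
\newcommand{\eps}{\epsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
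\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\title{Non-emptiness of bow varieties of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide when a Cherkis bow variety is non-empty, for every underlying quiver and every choice of deformation and stability parameters. The answer is stated in terms of the roots of an auxiliary quiver, in terms of its Weyl group, and as a finite algorithm. This extends a theorem of Gaibisso, which treats affine type A and decides whether some parameter gives a non-empty variety.

We also show that every non-empty bow variety is irreducible and Zariski locally isomorphic to a Nakajima quiver variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and key ideas}
Cherkis \cite{Che11} attached hyperk\"ahler spaces, the bow varieties, to quivers whose vertices have been stretched into intervals. These spaces were described by linear algebra in \cite{Tak16,NT17} for affine type A, and in \cite{Gai24} for all quivers. When the dimensions do not jump along the intervals one recovers Nakajima's quiver varieties, whose non-emptiness is governed by roots \cite{CB01}. When they do jump, even the variety $\M_{0,0}$ with trivial parameters may be empty.

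The closest earlier result is the main theorem of Gaibisso \cite{Gai25}. It says that, in affine type A, some $\M_{\lambda,\theta}$ is non-empty if and only if $\M_{0,0}$ is. It characterizes this property by supersymmetry of a brane diagram, by a family of inequalities, and by a condition on weights. In the same type, the strata are described in \cite[\S7]{NT17}, and the torus fixed points for generic parameters in \cite{Nak18,RS20,GR24}. For general quivers we know only of a necessary condition \cite[\S4]{Gai24} and of operations that preserve non-emptiness \cite{Gai25}.

Gaibisso's theorem is confined to one family of quivers, and it does not say whether $\M_{\lambda,\theta}$ is non-empty for a given $(\lambda,\theta)$. We remove both restrictions.

The idea is to insert additional NS5-branes, with generic complex positions and equal dimensions on their two sides. This changes the variety only along the zero set of one function. It also lets each x-point move, by Hanany--Witten transitions, until the dimensions on its two sides agree. The result is a quiver variety. The difficulty is that the function might vanish identically on the new variety. We exclude this by a pigeonhole argument combined with the irreducibility of quiver varieties.

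Hanany--Witten transitions were used to reach quiver varieties in \cite[\S7]{NT17}, in affine type A and under a dominance hypothesis. Our insertion is modelled on adding massive matter to a Coulomb branch (compare \cite{Tel21}). It is inverse to edge contraction, which is studied for quantum groups in \cite{Li23}.

\subsection{Overview}
Let $\DD$ be a bow diagram with underlying quiver $Q$, set of wavy lines $\II$ and dimensions $v_\zeta$. Fix an integer $m\ge0$; the choice $m=0$ is allowed except in condition (d) below. We build a quiver $\hQ$ with a dimension vector $\hv$ as follows.
\begin{itemize}
\item Replace each segment by a path of $m$ arrows, along which the dimension is constant.
\item Replace each x-point by a path along which the dimension goes from its value on the left of the x-point to its value on the right, in steps of one.
\item Add a vertex $\infty$ of dimension $1$. For each x-point, join $\infty$ to the vertex of largest dimension on the corresponding path.
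\end{itemize}
Each wavy line has become a path. For $\gamma\in\ZZ^\II$, let $\iota(\gamma)$ be equal to $\gamma_\sigma$ on the path of the wavy line $\sigma$, and to $0$ at $\infty$.

Let $R^+_{\lambda,\theta}$ be the set of positive roots of $Q$ orthogonal to $\lambda$ and $\theta$. Let $\hW$ be generated by the reflections at the loop-free vertices of $\hQ$ other than $\infty$. We call $u\in\hW$ \emph{admissible} if $u\iota(\gamma)\ge0$ for all $\gamma\in R^+_{\lambda,\theta}$.

\begin{Theorem*}[See Theorem \ref{main}]
For a bow diagram of any type and any $(\lambda,\theta)\in\CC^\II\times\ZZ^\II$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\M_{\lambda,\theta}\ne\varnothing$.
\item $\hv-\iota(\gamma)$ is a positive root of $\hQ$ for some $\gamma\in\NN R^+_{\lambda,\theta}$.
\item For every admissible $u$ we have $u\hv\ge0$, and the restriction of $u\hv$ to any connected component of its support not containing $\infty$ has the form $u\iota(\gamma)$ with $\lambda\cdot\gamma=\theta\cdot\gamma=0$.
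\end{enumerate}
Suppose that $m>\max v_\zeta$, and that either $(\lambda,\theta)=(0,0)$, or $Q$ is Dynkin, or $Q$ is an oriented cycle and there is an x-point. Then these are also equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item $u\hv\ge0$ for every admissible $u$.
\end{enumerate}
\end{Theorem*}

Conditions (b) and (d) play the roles of the stratum condition and the supersymmetry inequalities of \cite{Gai25}. It follows that in every type some $\M_{\lambda,\theta}$ is non-empty exactly when $\M_{0,0}$ is (Corollary \ref{zero}). In affine type A we obtain a criterion in terms of branes for each parameter (Corollary \ref{affine}).

The method also describes the varieties locally.

\begin{Theorem*}[See Theorem \ref{local}]
A non-empty bow variety is irreducible, and is covered by open sets isomorphic to open subsets of quiver varieties for $(\hQ,\hv)$. If $\theta=0$ or $\lambda$ is real, it is normal with rational Gorenstein singularities.
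\end{Theorem*}

Section \ref{s2} contains the definitions and the facts we need about quiver varieties. Section \ref{s3} constructs the quiver model, and Section \ref{s4} proves both theorems. Section \ref{s5} gives the algorithm, and Section \ref{s6} treats affine type A and an example of type D. Appendix \ref{app} extends the known results on quiver varieties to all parameters.

\section{Bow diagrams, bow varieties and quiver varieties}\label{s2}
All varieties are complex and carry their reduced structure. Inequalities between vectors are coordinatewise, and $0\in\NN$.

\subsection{Bow diagrams}
Let $Q$ be a finite quiver with vertex set $\II$. Loops and multiple arrows are allowed. We regard each $\sigma\in\II$ as an oriented interval, called a \emph{wavy line}. An arrow $e$ runs from the end of $t(e)$ to the start of $h(e)$.

\begin{Definition}
A \emph{decorated diagram} consists of finitely many marked points on the wavy lines and a dimension $v_\zeta\in\NN$ for each of the \emph{segments} $\zeta$ into which they cut the wavy lines. Each marked point is either an \emph{x-point} $\times$ or a \emph{circle} $\circ$. A circle $p$ carries a number $c_p\in\CC$, its \emph{position}. A \emph{bow diagram} is a decorated diagram without circles.
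\end{Definition}

Circles are the additional NS5-branes. For a marked point $p$, the symbols $v_p^\pm$, $V_p^\pm$, $B_p^\pm$ refer to the segment after ($+$) or before ($-$) it. A diagram is \emph{cobalanced} if $v_x^-=v_x^+$ for every x-point $x$. We write $\zeta_\sigma$ and $\zeta^\sigma$ for the first and last segments of $\sigma$.

\subsection{Bow varieties}
Fix $(\lambda,\theta)\in\CC^\II\times\ZZ^\II$ and a decorated diagram $\DD$. Put $V_\zeta=\CC^{v_\zeta}$. Let $X(\DD)$ be the variety of collections consisting of an endomorphism $B_\zeta$ of each $V_\zeta$ and the following maps.

For each x-point $x$ we have $A_x\colon V_x^-\to V_x^+$, $a_x\colon\CC\to V_x^+$ and $b_x\colon V_x^-\to\CC$, such that
\[
B_x^+A_x-A_xB_x^-+a_xb_x=0
\]
and the following two conditions hold.
\begin{itemize}
\item[(S1)] No eigenvector of $B_x^-$ is killed by both $A_x$ and $b_x$.
\item[(S2)] No left eigenvector $y$ of $B_x^+$ satisfies $yA_x=0$ and $ya_x=0$.
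\end{itemize}
These are equivalent to the usual conditions on invariant subspaces.

For each circle $p$ we have $C_p\colon V_p^-\to V_p^+$ and $D_p\colon V_p^+\to V_p^-$, such that
\[
B_p^-=c_p-D_pC_p,\qquad B_p^+=c_p-C_pD_p.
\]

For each arrow $e$ we have a map $C_e$ from the last space of $t(e)$ to the first space of $h(e)$, and a map $D_e$ in the opposite direction. For every $\sigma$ we require
\[
B_{\zeta_\sigma}=\lambda_\sigma-\sum_{h(e)=\sigma}C_eD_e,\qquad
B_{\zeta^\sigma}=-\sum_{t(e)=\sigma}D_eC_e .
\]

The data at an x-point form an affine variety, and $A_x$ always has maximal rank \cite{Tak16} (see also \cite[\S3.4]{Gai24}). Hence $X(\DD)$ is affine. The group $G=\prod_\zeta\GL(V_\zeta)$ acts on it. With $\chi_\theta(g)=\prod_\sigma\det(g_{\zeta_\sigma})^{-\theta_\sigma}$, we put
\[
\M(\DD)=\M_{\lambda,\theta}(\DD)=\operatorname{Proj}\bigoplus_{k\ge0}\CC[X(\DD)]^{G,\chi_\theta^k}.
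\]
If there are no circles, this is the bow variety of \cite{NT17,Gai24,Gai25}.

\subsection{Quiver varieties}
Let $\Gamma$ be a quiver with vertex set $\Gamma_0$ and coordinate vectors $\eps_j$. Its symmetric form is
\[
(\alpha,\beta)=2\sum_j\alpha_j\beta_j-\sum_e\bigl(\alpha_{t(e)}\beta_{h(e)}+\alpha_{h(e)}\beta_{t(e)}\bigr).
\]
A loop-free vertex $j$ gives a reflection $s_j\alpha=\alpha-(\alpha,\eps_j)\eps_j$. The positive roots are the dimension vectors of indecomposable representations \cite{Kac80,Kac82}. They have connected support, and $s_j$ permutes the positive roots other than $\eps_j$.

Suppose $\lambda\cdot\alpha=\theta\cdot\alpha=0$. The quiver variety $\QV_{\lambda,\theta}(\Gamma,\alpha)$ is the GIT quotient, with respect to $\theta$, of the space of $\alpha$-dimensional solutions of
\[
\sum_{h(e)=j}C_eD_e-\sum_{t(e)=j}D_eC_e=\lambda_j\qquad(j\in\Gamma_0).
\]

\begin{Theorem}\label{QV}
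The variety $\QV_{\lambda,\theta}(\Gamma,\alpha)$ is non-empty if and only if $\alpha$ is a sum of positive roots orthogonal to $\lambda$ and $\theta$. In that case it is irreducible. If moreover $\theta=0$ or $\lambda$ is real, it is normal with rational Gorenstein singularities.
\end{Theorem}

For $\theta=0$, the first two statements are due to Crawley-Boevey \cite{CB01,CB02}. When $\theta=0$ or $\lambda$ is real, Bellamy and Schedler \cite[Theorem 1.2]{BS21} prove that the variety is an irreducible symplectic singularity. The last statement then follows from \cite{Bea00}. The remaining parameters are treated in Appendix \ref{app}.

\section{Hanany--Witten transitions and the quiver model}\label{s3}

\subsection{Hanany--Witten transitions}
The next result is \cite[Proposition 7.1]{NT17} in affine type A. We include the argument to show that it does not depend on $Q$.

\begin{Proposition}\label{HW}
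Suppose that $\DD$ and $\DD'$ differ only by the move
\[
v_1\circ v_2\times v_3\quad\longleftrightarrow\quad v_1\times v_2'\circ v_3,
\qquad v_2+v_2'=v_1+v_3+1,
\]
on one wavy line, the circle keeping its position. Then $\M(\DD)\cong\M(\DD')$.
\end{Proposition}

\begin{proof}
Subtract the position of the circle from the endomorphisms on these segments. The local data on the left and on the right then satisfy, respectively,
\begin{align*}
B_1&=-DC,& B_2&=-CD,& B_3A-AB_2+ab&=0,\\
B_2'&=-D'C',& B_3&=-C'D',& B_2'A'-A'B_1+a'b'&=0.
\end{align*}
Put $E=V_1\oplus V_3\oplus\CC$, and let
\[
\varphi=(D,A,b)^T\colon V_2\to E,\qquad \psi=(A',-D',a')\colon E\to V_2'.
\]
The last equations in the two rows say that $(AC,B_3,a)\varphi=0$ and $\psi(-B_1,C'A',b')^T=0$. Call a left and a right datum with the same $B_1,B_3$ \emph{matched} if $0\to V_2\to E\to V_2'\to0$ is exact and
\begin{equation}\label{match}
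C'\psi=(AC,B_3,a),\qquad \varphi C=(-B_1,C'A',b')^T.
\end{equation}

If a left datum satisfies (S1), then $\varphi$ is injective. Choose $\psi$ making the sequence exact. The first identity of \eqref{match} determines $C'$, and the second holds with $b'=bC$. Since $\psi\varphi C=0$, we obtain a matched right datum. Symmetrically, if a right datum satisfies (S2), then $\psi$ is surjective, and each choice of $\varphi$ determines a matched left datum.

We claim that (S1) holds on one side of a matched pair if and only if it holds on the other. Suppose $s\neq0$ satisfies $As=0$, $bs=0$ and $B_2s=zs$. Put $s_1=Ds$. Then $\varphi s=(s_1,0,0)$, so $s_1\ne0$ and $A's_1=\psi\varphi s=0$. Also $b's_1=bCDs=0$ and $B_1s_1=zs_1$.

Conversely, suppose $s_1\ne0$ satisfies $A's_1=0$, $b's_1=0$ and $B_1s_1=zs_1$. Then $(s_1,0,0)=\varphi s$ for some $s\neq0$, which is killed by $A$ and $b$. By \eqref{match}, $\varphi B_2s=-\varphi Cs_1=z\varphi s$, so $B_2s=zs$. This proves the claim. The transposed argument, with left eigenvectors related by $y=y'D'$, proves the same for (S2).

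Thus the matched pairs satisfying (S1) and (S2), together with the data elsewhere in the diagram, form a principal $\GL(V_2')$-bundle over $X(\DD)$ and a principal $\GL(V_2)$-bundle over $X(\DD')$. The middle segment is not the first one on its wavy line, so $\chi_\theta$ involves neither group. The two rings of semi-invariants therefore coincide.
\end{proof}

\subsection{Inserting circles}
To \emph{insert} a circle $p$ in a segment $\zeta$ is to cut $\zeta$ into two segments of dimension $v_\zeta$. In the new diagram $B_p^-$ and $B_p^+$ have the same characteristic polynomial. So
\[
f_p=\det(B_\zeta-c_p)
\]
is a well-defined regular function on both the old and the new variety.

\begin{Lemma}\label{insert}
If $\DD'$ is obtained from $\DD$ by inserting $p$, then the open sets $\{f_p\ne0\}$ in $\M(\DD)$ and in $\M(\DD')$ are isomorphic. The isomorphism preserves the characteristic polynomials of all the $B_\zeta$.
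\end{Lemma}

\begin{proof}
Where $f_p\ne0$, the map $C_p$ is invertible. Use $\GL(V_p^+)$, on which $\chi_\theta$ is trivial, to make $C_p=1$. The equations at $p$ become $B_p^-=B_p^+$ and $D_p=c_p-B_p^-$. What remains is the subset $\{f_p\neq0\}$ of $X(\DD)$ with its group action.
\end{proof}

\begin{Definition}
A \emph{subdivision} of a bow diagram is obtained by inserting finitely many circles. It is \emph{generic} if their positions are algebraically independent over $\QQ(\lambda)$.
\end{Definition}

\subsection{The quiver model}
A cobalanced decorated diagram defines a quiver as follows. Treat the circles as arrows, so that each wavy line $\sigma$ becomes a path $P_\sigma$ with first vertex $o(\sigma)$. Keep the arrows of $Q$. Add a vertex $\infty$ of dimension $1$, and for each x-point add an arrow from $\infty$ to the vertex on which it lies.

For rational vectors $\beta$ with $\beta_\infty=0$, put
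\begin{equation}\label{xi}
\xi(\beta)=\Bigl(\sum_\sigma\lambda_\sigma\beta_{o(\sigma)}+\sum_pc_p\bigl(\beta_{h(p)}-\beta_{t(p)}\bigr),\ \sum_\sigma\theta_\sigma\beta_{o(\sigma)}\Bigr),
\end{equation}
where $p$ runs over the circles. The two components of $\xi$ are a deformation and a stability parameter. We extend them to $\infty$ so that they vanish on the dimension vector.

\begin{Lemma}[cf.\ \cite{Che11,Gai24}]\label{cobal}
The variety of a cobalanced decorated diagram is the quiver variety with these data.
\end{Lemma}

\begin{proof}
Each $A_x$ is invertible, and we use $\GL(V_x^+)$ to make $A_x=1$. Then (S1) and (S2) hold automatically, and $B_x^+=B_x^--a_xb_x$. Eliminate the $B_\zeta$. At a vertex between circles $p$ and $q$ we find
\[
C_pD_p+\sum_x a_xb_x-D_qC_q=c_p-c_q.
\]
At the two ends of $P_\sigma$ we find the same equation, with the arrows of $Q$ in place of $p$ or $q$, and with $c_p$ replaced by $\lambda_\sigma$ or $c_q$ by $0$. The equation at $\infty$ follows by taking traces, and the extra factor $\CC^\times$ of the group does not change the quotient \cite[\S1]{CB01}.
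\end{proof}

\begin{Definition}\label{model}
Let $\DD$ be a bow diagram and $m\ge0$. Let $\DD_m$ be a generic subdivision obtained by inserting $m$ circles in every segment and, for each x-point $x$, a further $|v_x^--v_x^+|$ circles in the adjacent segment of larger dimension.
\end{Definition}

Move each x-point through its further circles by Proposition \ref{HW}. If $v_x^-=n+r$ and $v_x^+=n$ with $r>0$, the effect is
\[
(n+r)\circ\cdots\circ(n+r)\times n\quad\longmapsto\quad(n+r)\times(n+r)\circ(n+r-1)\circ\cdots\circ n .
\]
The case $v_x^-<v_x^+$ is the mirror image. The result is cobalanced, and its quiver and dimension vector are the $\hQ$ and $\hv$ of the introduction. Hence
\begin{equation}\label{iso}
\M(\DD_m)\cong\QV_\xi(\hQ,\hv).
\end{equation}

We write $\hI$ for the set of vertices of $\hQ$ other than $\infty$, and extend $\iota$ to $\QQ^\II$. It preserves the symmetric forms. Since the positions are generic, for $\beta\in\QQ^{\hI}$ we have
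\begin{equation}\label{kernel}
\xi(\beta)=0\iff\beta=\iota(\gamma)\text{ with }\lambda\cdot\gamma=\theta\cdot\gamma=0.
\end{equation}

The circles inserted in one segment of $\DD$ become consecutive arrows of $\hQ$. We call the path they form a \emph{stretch}. If $m\ge1$, then
\begin{equation}\label{stretch}
(\hv,\eps_j)=0\quad\text{at every interior vertex $j$ of a stretch.}
\end{equation}
Indeed, there are two cases. Either $j$ is not joined to $\infty$ and the dimensions around $j$ are in arithmetic progression, or $j$ has dimension $n$, its neighbours on the path have dimensions $n$ and $n-1$, and one arrow joins it to $\infty$.

\section{The proof of the main theorem}\label{s4}

\begin{Theorem}\label{main}
Let $\DD$ be a bow diagram over any quiver $Q$, let $(\lambda,\theta)\in\CC^\II\times\ZZ^\II$, and let $m\ge0$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\M_{\lambda,\theta}(\DD)\ne\varnothing$.
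\item $\hv-\iota(\gamma)$ is a positive root of $\hQ$ for some $\gamma\in\NN R^+_{\lambda,\theta}$.
\item For every admissible $u\in\hW$ we have $u\hv\ge0$, and for every connected component $K\not\ni\infty$ of $\supp(u\hv)$ we have $(u\hv)|_K=u\iota(\gamma)$ for some $\gamma$ with $\lambda\cdot\gamma=\theta\cdot\gamma=0$.
\end{enumerate}
Suppose that $m>\max v_\zeta$, and that either $(\lambda,\theta)=(0,0)$, or $Q$ is Dynkin, or $Q$ is an oriented cycle and $\DD$ has an x-point. Then these are also equivalent to:
\begin{enumerate}[label=(\alph*),start=4]
\item $u\hv\ge0$ for every admissible $u\in\hW$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{zero}
For a bow diagram of any type, $\M_{\lambda,\theta}\neq\varnothing$ for some $(\lambda,\theta)$ if and only if $\M_{0,0}\ne\varnothing$. Moreover, $\M_{\lambda,\theta}\neq\varnothing$ for all $(\lambda,\theta)$ if and only if $\hv$ is a root.
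\end{Corollary}

\begin{proof}
Apply (b). The set $R^+_{\lambda,\theta}$ is contained in $R^+_{0,0}$, and it is empty for very general $\lambda$.
\end{proof}

\begin{Remark}
Condition (d) does not suffice in general. Take the Jordan quiver with no x-points, $v=1$ and $\lambda\ne0$. The variety is empty, but $\hW$ fixes $\hv$.
\end{Remark}

Outline of the proof:
\begin{itemize}
\item Step 1 shows that generic subdivisions do not affect non-emptiness.
\item Step 2 deduces (a)$\Leftrightarrow$(b).
\item Step 3 is the easy implication (b)$\Rightarrow$(c). Clearly (c)$\Rightarrow$(d).
\item Steps 4 and 5 prove (c)$\Rightarrow$(b) and (d)$\Rightarrow$(b). They concern only roots.
\end{itemize}

\subsection{Proof of Step 1}

\begin{Proposition}\label{sub}
Let $\DD'$ be a generic subdivision of a bow diagram $\DD$. Then $\M(\DD)\ne\varnothing$ if and only if $\M(\DD')\ne\varnothing$.
\end{Proposition}

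\begin{proof}
Two generic subdivisions with the same number of circles in each segment are conjugate under a field automorphism of $\CC$ fixing $\lambda$. Such an automorphism preserves the defining conditions and sends semi-invariants to semi-invariants. So the non-emptiness of the variety of a generic subdivision depends only on these numbers. The same is true of the identical vanishing of $f_p$, for the circle $p$ in a given place.

We first show the following.
\begin{itemize}
\item[($*$)] Let $p$ be a circle of a generic subdivision $\DD''$. If $\M(\DD''\smallsetminus p)\ne\varnothing$, then $f_p$ is non-zero at some point of $\M(\DD'')$.
\end{itemize}
Choose a point of $\M(\DD''\smallsetminus p)$. By the first paragraph we may change $c_p$, keeping the subdivision generic, so that it is not an eigenvalue of the relevant $B_\zeta$ at this point. Then ($*$) follows from Lemma \ref{insert}.

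By ($*$), inserting generic circles preserves non-emptiness. This gives one implication.

Now suppose $\M(\DD')\ne\varnothing$. Insert further circles to reach $\DD_k$ for some $k>\max v_\zeta$. Then $\M(\DD_k)$ is non-empty. By \eqref{iso} and Theorem \ref{QV} it is irreducible.

Fix a segment $\zeta$ of $\DD$ and a point of $\M(\DD_k)$. The endomorphisms on all the pieces of $\zeta$ have the same characteristic polynomial, of degree $v_\zeta$. There are more than $v_\zeta$ circles in $\zeta$, and their positions are distinct. So $f_q\ne0$ at our point for some circle $q$ in $\zeta$. By Lemma \ref{insert}, $\M(\DD_k\smallsetminus q)\ne\varnothing$.

By the first paragraph, $\M(\DD_k\smallsetminus p)\ne\varnothing$ for \emph{every} circle $p$ in $\zeta$. As $\zeta$ was arbitrary, ($*$) shows that no $f_p$ vanishes identically on $\M(\DD_k)$. By irreducibility there is a point at which all the $f_p$ are non-zero. Removing the circles one at a time by Lemma \ref{insert} gives a point of $\M(\DD)$.
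\end{proof}

\begin{Theorem}\label{local}
Suppose $\M_{\lambda,\theta}(\DD)\neq\varnothing$, and fix $m\ge0$. Every finite subset of $\M_{\lambda,\theta}(\DD)$ has an open neighbourhood isomorphic to an open subset of $\QV_\xi(\hQ,\hv)$, for suitable generic real positions $c_p$. In particular $\M_{\lambda,\theta}(\DD)$ is irreducible. If $\theta=0$ or $\lambda$ is real, it is normal with rational Gorenstein singularities.
\end{Theorem}

\begin{proof}
Choose generic real positions that avoid the eigenvalues of the $B_\zeta$ at the given points. By Lemma \ref{insert} and \eqref{iso}, the set $\{\prod_pf_p\ne0\}$ is the required neighbourhood. By Theorem \ref{QV}, any two points therefore lie in a common irreducible open set, and the last statement follows as well.
\end{proof}

\subsection{Proof of Step 2}
Let $\Phi$ be the set of positive roots $\beta$ of $\hQ$ with $\beta_\infty=0$ and $\xi(\beta)=0$. In a decomposition of $\hv$ into positive roots, exactly one summand has $\infty$-coordinate $1$. That summand is orthogonal to the parameters if all the others are. So Proposition \ref{sub}, \eqref{iso} and Theorem \ref{QV} show that (a) is equivalent to
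\begin{equation}\label{N}
\hv\in\beta_0+\NN\Phi\quad\text{for some positive root $\beta_0$ of $\hQ$.}
\end{equation}
To identify this with (b), we show that
\begin{equation}\label{monoid}
\NN\Phi=\iota\bigl(\NN R^+_{\lambda,\theta}\bigr).
\end{equation}

By \eqref{kernel}, every element of $\NN\Phi$ has the form $\iota(\gamma)$ with $\gamma\in\NN^\II$. Given $\gamma\in\NN^\II$, consider the bow diagram over $Q$ with dimensions $\gamma$ and no x-points. Consider also its generic subdivision with one circle for each arrow of each $P_\sigma$. Both are cobalanced. By Lemma \ref{cobal} and Theorem \ref{QV}, the first has a non-empty variety exactly when $\gamma\in\NN R^+_{\lambda,\theta}$, and the second exactly when $\iota(\gamma)\in\NN\Phi$. Proposition \ref{sub} now gives \eqref{monoid}.

\subsection{Proof of Step 3}
By \eqref{monoid}, $u$ is admissible if and only if $u\Phi$ consists of positive roots. Put $\xi_u=\xi\circ u^{-1}$. For admissible $u$, the positive roots supported on $\hI$ and killed by $\xi_u$ are exactly the elements of $u\Phi$.

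Assume \eqref{N} and let $u$ be admissible. The root $u\beta_0$ has $\infty$-coordinate $1$, so it is positive. Hence $u\hv\in u\beta_0+\NN u\Phi$ is non-negative. Positive roots have connected support, so $(u\hv)|_K\in\NN u\Phi$ for each component $K\not\ni\infty$. This gives (c).

\subsection{Proof of Step 4}
We first use the inequalities to reach a good rational vector, and then round it to a sum of roots. The rounding is an analogue, for arbitrary quivers, of the root-theoretic form of the Kottwitz--Rapoport conjecture proved in \cite{Gas10}. The elements $w_Tw_S$ used below appear in \cite{Deo82}, and identity \eqref{kac} goes back to \cite{Kac80}.

Call a rational vector $z$ \emph{antidominant} if $z\ge0$ and $(z,\eps_j)\le0$ for all $j\in\hI$. Call $S\subset\hI$ \emph{Dynkin} if the full subgraph on $S$ is a disjoint union of ADE diagrams. We identify $S$ with its set of simple roots, and write $\pi_S$ for the projection along $\QQ S$ onto the orthogonal complement of $S$. The inverse Cartan matrix of $S$ has non-negative entries, so $\pi_S$ sends non-negative vectors to non-negative vectors.

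\begin{Lemma}\label{reach}
Assume (d). Then there are an admissible $u$ and a Dynkin set $S$ such that $\xi_u(S)=0$, and such that $z=\pi_S(u\hv)$ is antidominant and satisfies $z\le u\hv$.
\end{Lemma}

\begin{proof}
Consider all pairs $(u,S)$ with $u$ admissible, $S$ Dynkin, $\xi_u(S)=0$ and $z=\pi_S(u\hv)\le u\hv$. The pair $(1,\varnothing)$ is one of them. By (d), $z\ge0$, and the denominators of $z$ are bounded in terms of $\hQ$. So we may choose a pair for which $\sum_jz_j$ is minimal.

Suppose that $(z,\eps_k)>0$ for some $k\in\hI$. Then $k\notin S$. We claim that $T=S\cup\{k\}$ is Dynkin. Otherwise $T$ contains an extended Dynkin subgraph through $k$, possibly a loop or a double edge. Its null root $\delta$ satisfies $(\delta,\eps_j)\le0$ for all $j$. This gives the contradiction
\[
0\ge(z,\delta)=\delta_k(z,\eps_k)>0.
\]

Let $\omega\in\QQ T$ be the fundamental weight dual to $\eps_k$. It is non-negative and non-zero, and
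\[
z=\pi_Tz+(z,\eps_k)\,\omega .
\]
If $\xi_u(\eps_k)=0$, the pair $(u,T)$ contradicts minimality.

If $\xi_u(\eps_k)\ne0$, let $g=w_Tw_S$ be the product of the longest elements of the two Weyl groups. It maps $S$ to a set $S'\subset T$ of simple roots. The positive roots that $g$ makes negative are those supported on $T$ but not on $S$, and $\xi_u$ kills none of them. So $gu$ is admissible and $\xi_{gu}(S')=0$. Moreover $\pi_{S'}(gu\hv)=gz$, and $gu\hv-gz\ge0$ because $u\hv-z\in\QQ_{\ge0}S$. Finally,
\[
gz=w_Tz=\pi_Tz+(z,\eps_k)\,w_T\omega,\qquad w_T\omega\le0.
\]
Thus the pair $(gu,S')$ contradicts minimality.
\end{proof}

\begin{Lemma}\label{round}
Let $\alpha\ge0$ be an integral vector with $\alpha_\infty=1$, and let $S$ be Dynkin. Suppose that $z=\pi_S\alpha$ is antidominant and $z\le\alpha$. Then there are positive roots $\beta_0,\dots,\beta_r$ such that $(\beta_0)_\infty=1$,
\[
\alpha\in\beta_0+\beta_1+\dots+\beta_r+\NN S,
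\]
and for each $i\geq1$
\[
\pi_S\beta_i=\sum_K\tau_K\,z|_K\quad\text{for some }\tau_K\in\QQ\cap[0,1].
\]
Here $K$ runs over the connected components of $\supp z$ not containing $\infty$. Each such $K$ is also a connected component of $\supp\alpha$.
\end{Lemma}

\begin{proof}
For $j\in S$ we have $(z|_S,\eps_j)=-(\alpha|_{S^c},\eps_j)\in\NN$. So $z|_S$ is a dominant weight for the root system of $S$. Let $d$ be the least dominant weight in $z|_S+\ZZ S$. It is zero or minuscule on each component of $S$ \cite{Ste98}, so $(d,\rho)\in\{0,\pm1\}$ for every root $\rho$ of $S$.

Put $y=z-d$. Since $0\le d\le z|_S$, the vector $y$ is integral and non-negative, and $\alpha-y\in\NN S$.

Write $y=\beta_0+\dots+\beta_r$ as a sum of positive roots with $(\beta_i,\beta_j)\ge0$ for $i\ne j$. Kac's canonical decomposition \cite{Kac82} has this property, since there are no extensions between distinct summands of a general representation. Number the summands so that $(\beta_0)_\infty=1$. Fix $i\ge1$ and put $\beta=\beta_i$ and $\beta'=y-\beta$. Then $\beta'\geq0$ and $(\beta,\beta')\ge0$.

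For an ADE root system with Coxeter number $h$, the form equals $h^{-1}\sum_{\rho>0}(\cdot,\rho)(\cdot,\rho)$. Therefore
\[
(\beta,\beta')=(\pi_S\beta,\pi_S\beta')+\sum_\rho h_\rho^{-1}(\beta,\rho)(\beta',\rho),
\]
where $\rho$ runs over the positive roots of $S$ and $h_\rho$ is the Coxeter number of its component. The integers $(\beta,\rho)$ and $(\beta',\rho)$ have sum $-(d,\rho)\in\{0,\pm1\}$, so their product is at most $0$. Hence $(\pi_S\beta,\pi_S\beta')\ge0$.

The vectors $\pi_S\beta$ and $\pi_S\beta'$ are non-negative with sum $z$. On $\supp z$, write $(\pi_S\beta)_j=\tau_jz_j$. Then $0\le\tau_j\le1$ and $\tau_\infty=0$. Expanding the form gives
\begin{equation}\label{kac}
(\pi_S\beta,\pi_S\beta')=\sum_j\tau_j(1-\tau_j)z_j(z,\eps_j)+\frac12\sum_{j\ne k}(\eps_j,\eps_k)z_jz_k(\tau_j-\tau_k)^2 .
\end{equation}
Every term on the right is at most $0$, so all of them vanish. Thus $\tau$ is constant on each component of $\supp z$, and it is zero on the component of $\infty$.

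Finally, let $j\notin K$ be adjacent to $K$. Then $z_j=0$ and $(z,\eps_j)<0$. So $j\notin S$, and $\alpha_j=z_j=0$. Since $z\le\alpha$, it follows that $K$ is a component of $\supp\alpha$.
\end{proof}

Now assume (c). Take $(u,S)$ from Lemma \ref{reach} and apply Lemma \ref{round} to $\alpha=u\hv$. Since $\xi_u$ kills $S$, for $i\ge1$ we have
\[
\xi_u(\beta_i)=\sum_K\tau_K\,\xi_u(z|_K)=\sum_K\tau_K\,\xi_u\bigl((u\hv)|_K\bigr)=0
\]
by (c). So $\beta_1,\dots,\beta_r$ and the elements of $S$ lie in $u\Phi$. Applying $u^{-1}$ gives \eqref{N}, and hence (b).

\subsection{Proof of Step 5}
Assume (d) and the additional hypotheses. Take $u$, $S$, $z$ and $\beta_i$ as in Step 4. Again it suffices to prove $\xi_u(\beta_i)=0$ for $i\ge1$. Put
\[
\bar\beta=\pi_S\beta_i,\qquad \eta=u^{-1}\bar\beta,\qquad \eta'=u^{-1}(z-\bar\beta).
\]
The restriction of $z$ to a component of its support is antidominant. So $\bar\beta$ and $z-\bar\beta$ are antidominant. Elements of $\hW$ can only increase an antidominant vector, whence $\eta,\eta'\ge0$.

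Since $u^{-1}S\subset\Phi$, we have
\[
\hv-\eta-\eta'\in\QQ_{\ge0}\Phi,\qquad u^{-1}\beta_i-\eta\in\QQ\Phi .
\]
In particular $0\le\eta\le\hv$. Both displayed vectors lie in the image of $\iota$, so they are constant on each $P_\sigma$. It follows that $\eta$ changes by an integer along each arrow of $P_\sigma$.

Let $j$ be an interior vertex of a stretch. By \eqref{stretch},
\[
0=(\eta+\eta',\eps_j)=(\bar\beta,u\eps_j)+(z-\bar\beta,u\eps_j).
\]
The root $u\eps_j$ is supported on $\hI$ and is positive or negative. So the two terms on the right cannot have opposite signs, and both vanish. As $\eta_\infty=0$, this says that $\eta$ is an arithmetic progression along the stretch.

This progression has an integral difference, has at least $m>\max v_\zeta$ steps, and stays in $[0,\max v_\zeta]$. It is therefore constant. Every arrow of $P_\sigma$ lies in a stretch, so $\eta=\iota(\gamma)$ for some $\gamma\in\QQ^\II$. Hence
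\[
\xi_u(\beta_i)=\xi(\eta)=(\lambda\cdot\gamma,\theta\cdot\gamma).
\]

If $(\lambda,\theta)=(0,0)$, we are done. In the other two cases we show that $\gamma=0$. We have
\[
(\gamma,\gamma)=(\bar\beta,\bar\beta)=\sum_K\tau_K^2\,(z|_K,z|_K),
\]
and each term is at most $0$. If $Q$ is Dynkin, this forces $\gamma=0$.

If $Q$ is an oriented cycle, it forces $\gamma=t(1,\dots,1)$ and the vanishing of each term. Then
\[
(\eta,\eta+\eta')=(\bar\beta,z)=\sum_K\tau_K(z|_K,z|_K)=0.
\]
On the other hand, $\eta$ is orthogonal to $\eps_j$ for all $j\in\hI$. So $(\eta,\eta+\eta')=(\eta,\eps_\infty)=-tw$, where $w>0$ is the number of x-points. Hence $t=0$. This completes the proof of Theorem \ref{main}. \qed

\section{An algorithm for non-emptiness}\label{s5}
The quiver model allows us to apply a reflection procedure in the style of \cite{CB01}. Take $m=0$ and treat the positions $c_p$ in \eqref{xi} as indeterminates. Starting from $(\alpha,\xi)=(\hv,\xi)$, repeat the following.
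\begin{enumerate}
\item If $\alpha$ has a negative entry, stop. The variety is empty.
\item Otherwise, suppose $(\alpha,\eps_j)>0$ for some $j\in\hI$, which is then loop-free. If $\xi(\eps_j)\ne0$, replace $(\alpha,\xi)$ by $(s_j\alpha,\xi\circ s_j)$. If $\xi(\eps_j)=0$, replace $\alpha$ by $\alpha-\eps_j$.
\item If there is no such $j$, stop. The variety is non-empty if and only if $\xi(\alpha|_K)=0$ for every component $K\not\ni\infty$ of $\supp\alpha$.
\end{enumerate}

\begin{Proposition}
The algorithm stops after at most $\sum_j\hv_j$ replacements and gives the correct answer.
\end{Proposition}

\begin{proof}
Each replacement lowers $\sum_j\alpha_j$, which gives the bound. We check that it does not change the truth of \eqref{N} for the current pair $(\alpha,\xi)$.

If $\xi(\eps_j)\ne0$, then $\eps_j$ is not a summand in \eqref{N}, and we may reflect all the summands. Suppose $\xi(\eps_j)=0$. If \eqref{N} holds for $\alpha-\eps_j$, it holds for $\alpha$. Conversely, if it holds for $\alpha$, some summand $\rho$ has $(\rho,\eps_j)>0$. Either $\rho=\eps_j$, or $\rho$ is the sum of the positive root $s_j\rho$ and a positive multiple of $\eps_j$. In both cases we can remove one copy of $\eps_j$.

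The answer in (1) is clear. The condition in (3) is necessary because roots have connected support. It is sufficient by Lemma \ref{round} with $S=\varnothing$.
\end{proof}

\section{Examples}\label{s6}

\subsection{Affine type A}
Let $Q$ be an oriented cycle. We recall the language of \cite{Gai25}. Arrows and x-points are called NS5-branes and D5-branes. A \emph{brane diagram} for $\DD$ is a collection of immersed arcs, the D3-branes, which end on five-branes and cover each segment $\zeta$ exactly $v_\zeta$ times. A D3-brane is \emph{fixed} if it joins five-branes of different types. The diagram is \emph{supersymmetric} if no two fixed D3-branes have the same ends, direction and winding number.

A D3-brane joining two NS5-branes has a \emph{class} $\gamma\in\NN^\II$, which records how often it covers each wavy line. These classes are exactly the positive roots of $Q$.

\begin{Corollary}\label{affine}
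In affine type A, $\M_{\lambda,\theta}(\DD)\ne\varnothing$ if and only if $\DD$ has a supersymmetric brane diagram in which every D3-brane joining two NS5-branes has class orthogonal to $\lambda$ and $\theta$.
\end{Corollary}

For $(\lambda,\theta)=(0,0)$ this is Gaibisso's equivalence between non-emptiness and supersymmetry.

\begin{proof}
Take $m\ge3+\sum v_\zeta$. Removing a D3-brane of class $\gamma$ replaces $\hv$ by $\hv-\iota(\gamma)$. By Theorem \ref{main}(b), it therefore suffices to show that $\hv$ is a root if and only if $\DD$ has a supersymmetric brane diagram with no D3-brane joining two NS5-branes.

Regard circles as NS5-branes. Such a diagram exists for $\DD$ if and only if $\DD_m$ has a supersymmetric brane diagram all of whose D3-branes are fixed. In one direction, cut each D3-brane joining two D5-branes at a circle, using a different circle each time. In the other, equally many D3-branes end on each side of a circle, and we glue them in pairs.

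Hanany--Witten transitions preserve supersymmetric diagrams with only fixed D3-branes \cite[\S3.1]{Gai25}. So we may pass to the cobalanced diagram of $\hQ$. There, equally many D3-branes leave an x-point $x$ in each direction. Those in a given direction cross pairwise distinct numbers of NS5-branes. These two sets of numbers are the Frobenius coordinates of a Young diagram $Y_x$.

Colour the boxes of $Y_x$ by the vertices of the cycle $\hI$ according to their contents, starting from the vertex of $x$. The required brane diagrams are then the tuples $(Y_x)$ with $\hv_j$ boxes of colour $j$ in total. These tuples index the torus fixed points of the quiver variety for $(\hQ,\hv)$ with deformation parameter $0$ and stability parameter $1$ on $\hI$ \cite{VV99}. This variety is projective over a cone, so it has a fixed point exactly when it is non-empty. By Theorem \ref{QV}, that happens exactly when $\hv$ is a root.
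\end{proof}

\subsection{Type D}

\begin{Example}
Take three wavy lines without x-points, of dimensions $3,3,1$. Join each by an arrow to a fourth wavy line with dimensions $3\times0$. For $m=0$, the quiver $\hQ$ contains a path with dimensions $3,2,1,0$. Its first vertex is joined to $\infty$ and to the three outer vertices.

Since the last dimension is $0$, subtracting $\iota(\gamma)$ can only lower the dimensions of outer vertices $i$ with $(\lambda_i,\theta_i)=(0,0)$. Let $d_i$ be the resulting outer dimensions. After reflecting $d_i\mapsto3-d_i$ where necessary, each $d_i$ is $0$ or $1$.

If all three equal $1$, the vector lies in Kac's fundamental region and is a root. If two equal $1$, reflecting along the path gives the null root of $\widetilde D_4$. Otherwise, reflecting along the path gives a negative entry. Hence
\[
\M_{\lambda,\theta}\ne\varnothing\iff(\lambda_1,\theta_1)=(0,0)\ \text{ or }\ (\lambda_2,\theta_2)=(0,0).
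\]
Emptiness for $\lambda_1\lambda_2\ne0$ can be seen directly. In that case $B_x^-$ is a scalar plus a map of rank at most one on $\CC^3$. It has an eigenspace of dimension at least two, which meets $\Ker b_x$ and contradicts (S1).
\end{Example}

\appendix
\section{Quiver varieties with arbitrary parameters}\label{app}
We prove the first two statements of Theorem \ref{QV} for all $(\lambda,\theta)$. We use hyperk\"ahler rotation, as in \cite[\S2.4]{Nak09} and \cite{BS21}.

Let $\mathfrak N_\kappa$ be the hyperk\"ahler quotient of the representation space of the doubled quiver at the level $\kappa=(\theta,\operatorname{Re}\lambda,\operatorname{Im}\lambda)\in\RR^3\otimes\RR^{\Gamma_0}$. We use two standard facts.
\begin{enumerate}
\item Rotating $\kappa$ by an element of $\mathrm{SO}(3)$ does not change $\mathfrak N_\kappa$ up to homeomorphism \cite{Nak94}.
\item For real $\theta$ with $\theta\cdot\alpha=0$, the space $\mathfrak N_\kappa$ is homeomorphic to the quotient, by closure equivalence, of the set of $\theta$-semistable solutions with deformation parameter $\lambda$. This is the Kempf--Ness theorem; see \cite[\S6]{Kin94} for integral $\theta$, and \cite{HL94,AG03} for real $\theta$.
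\end{enumerate}

Choose a rotation that sends none of the non-zero vectors $\kappa\cdot\beta\in\RR^3$, for integral $0\le\beta\le\alpha$, to the first axis. Let $(\lambda',\theta')$ be the rotated parameters. For such $\beta$ we have $\lambda'\cdot\beta=0$ if and only if $\lambda\cdot\beta=\theta\cdot\beta=0$, and in that case $\theta'\cdot\beta=0$.

Taking traces shows that every subrepresentation of a solution with parameter $\lambda'$ has dimension vector orthogonal to $\lambda'$. So every such solution is $\theta'$-semistable. By (1) and (2), $\QV_{\lambda,\theta}(\Gamma,\alpha)$ is homeomorphic to $\QV_{\lambda',0}(\Gamma,\alpha)$ in the classical topology.

The non-emptiness criterion now follows from the case $\theta=0$. So does irreducibility, which is a topological property. Indeed, a complex variety is irreducible exactly when it has pure dimension and its top-degree rational cohomology with compact support is one-dimensional.

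\begin{thebibliography}{Nak94}
\bibitem[AG03]{AG03} L. \'Alvarez-C\'onsul and O. Garc\'ia-Prada, \emph{Hitchin--Kobayashi correspondence, quivers, and vortices}, Comm. Math. Phys. 238 (2003).
\bibitem[Bea00]{Bea00} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).
\bibitem[BS21]{BS21} G. Bellamy and T. Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. 27 (2021); arXiv:1602.00164.
\bibitem[CB01]{CB01} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem[CB02]{CB02} W. Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. 130 (2002).
\bibitem[Che11]{Che11} S. Cherkis, \emph{Instantons on gravitons}, Comm. Math. Phys. 306 (2011).
\bibitem[Deo82]{Deo82} V. Deodhar, \emph{On the root system of a Coxeter group}, Comm. Algebra 10 (1982).
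\bibitem[Gai24]{Gai24} T. Gaibisso, \emph{Quiver description of bow varieties in general type}, arXiv:2407.19267.
\bibitem[Gai25]{Gai25} T. Gaibisso, \emph{Supersymmetry for brane diagrams and bow varieties}, arXiv:2504.19226.
\bibitem[Gas10]{Gas10} Q. Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010); arXiv:0805.4575.
\bibitem[GR24]{GR24} \'A. Gyenge and R. Rim\'anyi, \emph{Fixed point counts and motivic invariants of bow varieties of affine type A}, arXiv:2409.03859.
\bibitem[HL94]{HL94} P. Heinzner and F. Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. 4 (1994).
\bibitem[Kac80]{Kac80} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem[Kac82]{Kac82} V. Kac, \emph{Infinite root systems, representations of graphs and invariant theory, II}, J. Algebra 78 (1982).
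\bibitem[Kin94]{Kin94} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[Li23]{Li23} Y. Li, \emph{Quantum groups and edge contractions}, arXiv:2308.16306.
\bibitem[Nak94]{Nak94} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994).
\bibitem[Nak09]{Nak09} H. Nakajima, \emph{Quiver varieties and branching}, SIGMA 5 (2009), 003.
\bibitem[Nak18]{Nak18} H. Nakajima, \emph{Towards geometric Satake correspondence for Kac--Moody algebras: Cherkis bow varieties and affine Lie algebras of type A}, arXiv:1810.04293.
\bibitem[NT17]{NT17} H. Nakajima and Y. Takayama, \emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type A}, Selecta Math. 23 (2017).
\bibitem[RS20]{RS20} R. Rim\'anyi and Y. Shou, \emph{Bow varieties---geometry, combinatorics, characteristic classes}, arXiv:2012.07814.
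\bibitem[Ste98]{Ste98} J. Stembridge, \emph{The partial order of dominant weights}, Adv. Math. 136 (1998).
\bibitem[Tak16]{Tak16} Y. Takayama, \emph{Nahm's equations, quiver varieties and parabolic sheaves}, Publ. Res. Inst. Math. Sci. 52 (2016).
\bibitem[Tel21]{Tel21} C. Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. 23 (2021).
\bibitem[VV99]{VV99} M. Varagnolo and E. Vasserot, \emph{On the K-theory of the cyclic quiver variety}, Int. Math. Res. Not. (1999), no. 18.
\end{thebibliography}

\end{document}
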